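# Globally convergent direct policy search for LQG control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a gradient method on the state-space matrices of a full-order dynamic controller that converges to an optimal linear quadratic Gaussian (LQG) controller. It works for every plant satisfying the standard assumptions and from almost every stabilizing initialization. The rate is linear, and every iterate is stabilizing. The method uses exploration noise and a regularizer computed from observed costs and the controller's own state. Without a model, it reaches accuracy $\rho$ in $\widetilde O(1/\rho)$ episodes. We also show that the unmodified gradient flow fails from an open set of initial controllers, although the LQG cost has no spurious local minima.

## 1. Introduction

Consider the plant
$$dx=(Ax+Bu)\,dt+W^{1/2}dw_1,\qquad dy=Cx\,dt+V^{1/2}dw_2,\qquad x\in\mathbb R^n,$$
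driven by independent standard Brownian motions. We make only the standard assumptions:

- $Q,W\succeq0$ and $R,V\succ0$;
- $(A,B)$ and $(A,W^{1/2})$ are controllable;
- $(C,A)$ and $(Q^{1/2},A)$ are observable.

A full-order controller $K=(A_K,B_K,C_K)$ is
$$d\xi=A_K\xi\,dt+B_K\,dy,\qquad u=C_K\xi,\qquad \xi\in\mathbb R^n.$$
For stabilizing $K$, let $J(K)$ be the stationary mean of $x^\top Qx+u^\top Ru$. Let $J_*$ be the optimal value.

**Problem.** Find a gradient method on $(A_K,B_K,C_K)$ that provably converges to $J_*$ for every such plant, without starting near the optimum.

For state feedback, gradient descent has this property [1, 2, 3]. For LQG it has remained a central open problem of policy optimization [4, 10]. The cost is not coercive and has suboptimal stationary points [5].

### Previous results

*Landscape.* Minimal stationary points are globally optimal (Tang, Zheng and Li [5]), as are nondegenerate ones (Zheng, Pai and Tang [6]). Certain high-order saddles can be escaped [7]. Zheng and Tang [8] recently proved that every local minimum is global. They also showed that suboptimal stationary points can be converted into strict saddles. These results do not give global convergence of an algorithm.

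*Convergence over state-space matrices.* Kraisler and Mesbahi [9] prove local convergence near a minimal, nondegenerate optimum. Keivan et al. [10] treat first-order single-input single-output plants with a special parameterization. The closest result is that of Umenberger et al. [11]. They obtain a global $O(1/T)$ rate for output estimation of a stable plant, a special case with no feedback loop.

*Other policy classes.* Li et al. [12] obtain a global sublinear rate by descent on the infinite-dimensional Youla parameter. Methods based on input-output histories give approximate guarantees for a problem perturbed by artificial noise [13]. Fallah, Toso and Anderson [14] prove convergence up to a truncation error for history policies constrained to factor through the Kalman filter.

### What is new

1. **Global linear convergence for LQG** (Theorem 1). The plant may be unstable and multivariable, $Q$ and $W$ may be singular, and the optimal controller may be non-minimal. There is no residual bias.
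2. **A model-free guarantee** of $\widetilde O(1/\rho)$ episodes (Theorem 2).
3. **Two obstructions** (Theorem 3). Unmodified gradient flow fails on an open set. Adding only a barrier of the kind used in [11] fails too.

The proof follows the scheme of Fatkhullin and Polyak [1] for static gains. Use the Lyapunov equation to confine a sublevel set, prove smoothness on that set only, and replace convexity by gradient domination. For static output feedback the last step fails, and [1] obtains stationary points. We make all three steps work for dynamic output feedback, on a shrinking family of sublevel sets and with constants that do not deteriorate.

The notion of informativity and the barrier $\operatorname{tr}Z^{-1}$ come from [11]. Our descent direction is suggested by the change of variables of [15]. Deriving gradient domination from hidden convexity follows [3, 11].

## 2. The method and the results

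### The training loop

During training we add a known dither $w_3$ to the input, and noise of intensity $\sigma\ge0$ to the controller's memory:
$$dx=(Ax+Bu)\,dt+W^{1/2}dw_1+B\,dw_3,$$
$$d\xi=A_K\xi\,dt+B_K\,dy+B_d\,dw_3+\sqrt\sigma\,d\beta,\qquad u=C_K\xi.$$
Here $w_3$ and $\beta$ are further independent standard Brownian motions. The parameter is $\theta=(A_K,B_K,B_d,C_K)$, with the Euclidean norm. The deployed controller is $K=(A_K,B_K,C_K)$, without either added noise. Other matrices carry the spectral norm.

Put $\bar B_K=[B_K\ \ B_d]$ and
$$E=[W^{1/2}\ \ 0\ \ B],\quad D=\begin{bmatrix}0&V^{1/2}&0\\0&0&I\end{bmatrix},\quad \bar C=\begin{bmatrix}C\\0\end{bmatrix},\quad \bar V=DD^\top .$$
The stationary covariance $X=\begin{bmatrix}\Sigma&X_{12}\\X_{21}&H\end{bmatrix}$ of $(x,\xi)$ solves
$$\mathcal AX+X\mathcal A^\top+\mathcal E\mathcal E^\top=0,\qquad
\mathcal A=\begin{bmatrix}A&BC_K\\ \bar B_K\bar C&A_K\end{bmatrix},\quad
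\mathcal E=\begin{bmatrix}E&0\\ \bar B_KD&\sqrt\sigma I\end{bmatrix}.\tag{1}$$
Since $\bar B_K\bar C=B_KC$, the matrix $\mathcal A$ is also the closed-loop matrix of $K$. The training cost is
$$\bar J_\sigma(\theta)=\operatorname{tr}(Q\Sigma)+\operatorname{tr}(RC_KHC_K^\top).$$

Call $\theta$ **informative** at level $\sigma$ if $\mathcal A$ is Hurwitz and $X_{12}$ is invertible. Then $H\succ0$, and we set
$$Z=X_{12}H^{-1}X_{21}\succ0,\qquad S=\Sigma-Z\succeq0 .$$
These are the parts of the state covariance explained and unexplained by $\xi$.

### The objective

A **probe** is an observed scalar $\chi$ with $\mathbb E[\chi\mid x,\xi]=x^\top Ox+\chi_0$. The matrix $O\succ0$ and the constant $\chi_0$ are fixed and need not be known.

Observed costs always provide a probe. If $Q\succ0$, take $\chi=x^\top Qx$. In general, switch off the input and the dither for one time unit, and let $\chi$ be the accumulated cost. Then $O=\int_0^1e^{A^\top t}Qe^{At}dt$, which is positive definite by observability.

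For informative $\theta$ define
$$\Phi_{\varepsilon,\sigma}(\theta)=\bar J_\sigma(\theta)+\operatorname{tr}(OS)+\operatorname{tr}(H+H^{-1}-2I)+\varepsilon\operatorname{tr}\big((OZ)^{-1}\big).$$
By the Gaussian fourth-moment formula, $Y:=\frac12\operatorname{Cov}(\chi,\xi\xi^\top)$ equals $X_{21}OX_{12}$. Hence
$$\Phi_{\varepsilon,\sigma}+\chi_0=\bar J_\sigma+\mathbb E\chi-\operatorname{tr}(H^{-1}Y)+\operatorname{tr}(H+H^{-1}-2I)+\varepsilon\operatorname{tr}(HY^{-1}).\tag{2}$$
The right side involves only moments of the cost, the probe and $\xi$. It needs neither the plant matrices nor the hidden state.

Fix parameters $\tau,\eta,\gamma>0$ and write $\varphi(\theta,\varepsilon)=\Phi_{\varepsilon,\tau\varepsilon}(\theta)$. The algorithm is
$$\theta_{j+1}=\theta_j-\eta g_j,\qquad \varepsilon_j=(1-\gamma)^j,\tag{3}$$
where $g_j$ is $\nabla_\theta\varphi(\theta_j,\varepsilon_j)$ or an estimate of it.

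### The condition number

We use the classical solution of the LQG problem [16, Ch. 14]. There are $P,S_*\succ0$ with
$$A^\top P+PA+Q=F_*^\top RF_*,\qquad F_*=-R^{-1}B^\top P,$$
$$AS_*+S_*A^\top+EE^\top=L_*\bar VL_*^\top,\qquad L_*=(S_*\bar C^\top+ED^\top)\bar V^{-1}=[S_*C^\top V^{-1}\ \ B].\tag{4}$$
Equation (4) is the usual filter Riccati equation with $BB^\top$ added to both sides. The matrices $A+BF_*$ and $A-L_*\bar C$ are Hurwitz, and
$$J_*=\operatorname{tr}(PW)+\operatorname{tr}(F_*^\top RF_*S_*).$$
Define $Z_*$ by
$$(A+BF_*)Z_*+Z_*(A+BF_*)^\top+L_*\bar VL_*^\top=0.$$
Since $L_*\bar VL_*^\top\succeq BB^\top$ and $(A,B)$ is controllable, $Z_*\succ0$. Ensuring this is the only purpose of the dither.

For a Hurwitz matrix $\mathsf A$, let $T_{\mathsf A}$ solve $\mathsf AT+T\mathsf A^\top=-I$, and put $\ell(\mathsf A)=\|T_{\mathsf A}\|$. Choose $\Gamma$ so that $A_0=A+W^{1/2}\Gamma$ is Hurwitz. Let $\kappa\ge2$ be any upper bound on:

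- the dimensions and the norms of $A,B,C,Q,W,R^{\pm1},V^{\pm1},O^{\pm1},P,S_*^{\pm1},Z_*^{-1},\Gamma$;
- $\ell(A_0)$, $\ell(A+BF_*)$ and $\ell(A-L_*\bar C)$;
- $\|\theta_0\|$, $\ell(\mathcal A(\theta_0))$, and $\|X_{12}^{-1}\|$ at $\theta=\theta_0$, $\sigma=0$.

Throughout, "poly" denotes a universal polynomial.

### Results

**Theorem 1.** Almost every stabilizing $\theta_0$ is informative at $\sigma=0$. There is a universal constant $d\ge1$ such that the following holds for every such $\theta_0$. Suppose
$$0<\tau\le\kappa^{-d},\qquad 0<\eta\le\tau^d,\qquad 0<\gamma\le\eta\tau^d,$$
and $\|g_j-\nabla_\theta\varphi(\theta_j,\varepsilon_j)\|^2\le\kappa^{-d}\varepsilon_j$ for all $j$. Then (3) is well defined, every $K_j$ is stabilizing with $\ell(\mathcal A(\theta_j))\le\tau^{-d}$, and
$$J(K_j)-J_*\le\kappa^d(1-\gamma)^j .$$
Moreover, $K_j$ converges to a stabilizing, globally optimal controller.

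With the largest allowed parameters, accuracy $\rho\in(0,\frac12)$ takes $\operatorname{poly}(\kappa)\log(1/\rho)$ steps.

An *episode* runs the training loop from $(x,\xi)=0$ for a finite time. It then records $\xi$, the running cost $x^\top Qx+u^\top Ru$, and the probe.

**Theorem 2.** Suppose also that $\mathbb E[\chi^2\mid x,\xi]\le\kappa(1+|x|^4)$, which holds for both probes above after enlarging $\kappa$. Let $\rho,\omega\in(0,\frac12)$. Given only the dimensions, $\theta_0$ and $\kappa$, iteration (3) can be run from episodes so that, with probability at least $1-\omega$, it returns a stabilizing $K$ with $J(K)-J_*\le\rho$. It uses
$$\operatorname{poly}(\kappa)\,\rho^{-1}\operatorname{polylog}\big(1/(\rho\omega)\big)$$
episodes, each of length $\operatorname{poly}(\kappa)\log(1/\rho)$.

**Theorem 3.** Let $A=-1$ and $B=C=Q=R=W=V=1$, with no dither or memory noise. Then $J_*=6\sqrt2-8<\frac12$, and the following hold.

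1. From a nonempty open set of minimal stabilizing controllers, the flow $\dot K=-\nabla J(K)$ reaches the stability boundary in finite time, with $J\downarrow\frac12$.
2. From a nonempty open set of informative controllers, no continuous path of informative controllers reaches $\{J\le\frac12\}$.

Part 2 rules out every continuous descent method that stays informative without added noise. So the approach of [11] does not carry over to feedback unchanged. A boundary collision like that in part 1 was found by Liu [17] for state feedback with singular initial covariance. In our example all weights and noise covariances are positive.

**Scope.** The order $n$ and a stabilizing initial controller are assumed known. We do not optimize $d$. The number $\kappa$ is a condition number and can be exponentially large in $n$.

## 3. Preliminaries

### Lyapunov equations

**Lemma 1.**

(a) Let $\mathsf A$ be Hurwitz and $\mathsf AT+T\mathsf A^\top=-\Omega$ with $\Omega$ symmetric. Then $\|T\|\le\ell(\mathsf A)\|\Omega\|$. If $\Omega\succeq-sI$ with $s\ge0$, then $T\succeq-s\ell(\mathsf A)I$.

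(b) If $\|\mathsf A'-\mathsf A\|\le1/(4\ell(\mathsf A))$, then $\mathsf A'$ is Hurwitz and $\ell(\mathsf A')\le2\ell(\mathsf A)$. Also $\ell(G\mathsf AG^{-1})\le\|G\|^2\|G^{-1}\|^2\ell(\mathsf A)$.

(c) A $2\times2$ block triangular matrix with Hurwitz diagonal blocks $\mathsf A_1,\mathsf A_2$ and off-diagonal block $N$ has $\ell\le\operatorname{poly}(\ell(\mathsf A_1),\ell(\mathsf A_2),\|N\|)$.

(d) Suppose $T\succeq0$ and $\mathsf AT+T\mathsf A^\top+\mathsf E\mathsf E^\top\preceq0$. Suppose $\mathsf A+\mathsf E\mathsf M$ is Hurwitz, and put $\ell_0=\ell(\mathsf A+\mathsf E\mathsf M)$. Then $\mathsf A$ is Hurwitz and $\ell(\mathsf A)\le2\ell_0+4\ell_0^2\|\mathsf M\|^2\|T\|$.

(e) For Hurwitz $\mathsf A$, $\|e^{\mathsf At}\|^2\le2\|\mathsf A\|\,\ell(\mathsf A)\,e^{-t/\ell(\mathsf A)}$.

*Proof.* Part (a) follows from $T=\int_0^\infty e^{\mathsf At}\Omega e^{\mathsf A^\top t}dt$.

If $T'\succ0$ and $\mathsf BT'+T'\mathsf B^\top\preceq-I$, then $\mathsf B$ is Hurwitz and $\ell(\mathsf B)\le\|T'\|$. We exhibit such a $T'$ for each of (b)–(d).

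- For (b), use $2T_{\mathsf A}$ and $\|G^{-1}\|^2GT_{\mathsf A}G^\top$.
- For (c), in the upper triangular case, use $\operatorname{diag}\big((1+4\|N\|^2\ell(\mathsf A_2)^2)T_{\mathsf A_1},\,2T_{\mathsf A_2}\big)$. The other case follows by permutation.
- For (d), let $T_0=T_{\mathsf A+\mathsf E\mathsf M}$. Young's inequality gives $\mathsf AT_0+T_0\mathsf A^\top\preceq-\frac12I+2\ell_0^2\|\mathsf M\|^2\mathsf E\mathsf E^\top$. Use $2T_0+4\ell_0^2\|\mathsf M\|^2T$.

For (e), the quantity $p^\top T_{\mathsf A}p$ decays at rate at least $1/\ell(\mathsf A)$ along $\dot p=\mathsf A^\top p$, and $T_{\mathsf A}\succeq I/(2\|\mathsf A\|)$. ∎

### Regression coordinates

Replacing $x$ by $O^{1/2}x$ leaves $\Phi$ and the algorithm unchanged, and changes $\kappa$ polynomially. **From now on $O=I$.**

For informative $\theta$ put
$$G=X_{12}H^{-1},\quad L=G\bar B_K,\quad F=C_KG^{-1},\quad U=FZ,\quad \Theta=\sigma GG^\top,$$
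$$A_L=A-L\bar C,\qquad E_L=E-LD,\qquad \delta=L-L_*,$$
$$\Xi=-S\bar C^\top-E_LD^\top=\delta\bar V-(S-S_*)\bar C^\top .$$
The variables $z=G\xi$ and $e=x-z$ are uncorrelated, with covariances $Z=GHG^\top$ and $S$. In the coordinates $(e,z)$, the matrices $\mathcal A$ and $\mathcal E$ become
$$\begin{bmatrix}A_L&N\\L\bar C&A+BF-N\end{bmatrix},\qquad
\begin{bmatrix}E_L&-\sqrt\sigma G\\LD&\sqrt\sigma G\end{bmatrix},\tag{5}$$
where $N=A+BF-L\bar C-GA_KG^{-1}$.

Because $x=e+z$, the symmetric equation (1) is equivalent to its $ee$, $ez$ and $xx$ blocks:
$$A_LS+SA_L^\top+E_LE_L^\top+\Theta=0,\tag{6}$$
$$NZ=\Xi L^\top+\Theta,\tag{7}$$
$$A\Sigma+\Sigma A^\top+BU+U^\top B^\top+EE^\top=0.\tag{8}$$

**Reconstruction.** Conversely, let $(G,L,S,\Sigma,U)$ satisfy (6) and (8), with $G$ invertible and $Z=\Sigma-S\succ0$. Put $F=UZ^{-1}$, define $N$ by (7), and set
$$A_K=G^{-1}(A+BF-L\bar C-N)G,\qquad \bar B_K=G^{-1}L,\qquad C_K=FG.\tag{9}$$
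If this $\theta$ is stabilizing, the solution of (1) is unique. So $\theta$ is informative and has exactly the given coordinates, with $H=G^{-1}ZG^{-\top}$ and $X_{12}=GH$.

Put $\Sigma_*=S_*+Z_*$ and $U_*=F_*Z_*$. The tuple $(I,L_*,S_*,\Sigma_*,U_*)$ satisfies (6) and (8) with $\sigma=0$. It has $N=0$, so the first matrix in (5) is Hurwitz. It therefore gives an informative parameter.

Consequently, at $\sigma=0$, the rational function $\theta\mapsto\det X_{12}$ is not identically zero. Its zero set has measure zero. **This proves the first assertion of Theorem 1.**

### The optimality gap

Let $\bar J_*=J_*+\operatorname{tr}(B^\top PB)$ and $\Delta=\Phi_{\varepsilon,\sigma}(\theta)-\bar J_*-\operatorname{tr}S_*$. Write $\mathcal L(T)=A_LT+TA_L^\top$.

**Lemma 2.** Let $\theta$ be informative and $\varepsilon\ge0$. Then $A_L$ is Hurwitz, $S\succeq S_*$, and
$$\begin{aligned}\Delta={}&\operatorname{tr}\big((I+F_*^\top RF_*)(S-S_*)\big)+\operatorname{tr}\big((F-F_*)^\top R(F-F_*)Z\big)\\&+\operatorname{tr}(H+H^{-1}-2I)+\varepsilon\operatorname{tr}Z^{-1}.\end{aligned}\tag{10}$$
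All four terms are nonnegative, and $J(K)-J_*\le\Delta$.

*Proof.* Let $\bar\Gamma$ be the block column with entries $\Gamma$, $-V^{-1/2}C$ and $0$. Then
$$A+E\bar\Gamma=A_0,\qquad \bar C+D\bar\Gamma=0,\qquad A_L+E_L\bar\Gamma=A_0.\tag{11}$$
By (6) and Lemma 1(d), $A_L$ is Hurwitz. Expanding and using (4), then (6), gives
$$\mathcal L(S_*)=\delta\bar V\delta^\top-E_LE_L^\top,\qquad \mathcal L(S-S_*)=-\delta\bar V\delta^\top-\Theta.\tag{12}$$
Hence $S\succeq S_*$.

Multiply (8) by $P$, take the trace, and use the Riccati equation for $P$. This gives
$$\bar J_\sigma=\operatorname{tr}(PEE^\top)+\mathbb E\,(u-F_*x)^\top R(u-F_*x).\tag{13}$$
Since $u-F_*x=(F-F_*)z-F_*e$, identity (10) follows. It also follows that $\bar J_\sigma-\bar J_*\le\Delta$.

By linearity of (1), $\bar J_\sigma=J(K)+J'$, where $J'$ is the cost of the loop driven by $w_3$ and $\beta$ alone. The computation (13) for that loop gives $J'\ge\operatorname{tr}(PBB^\top)$. Hence $J(K)-J_*\le\bar J_\sigma-\bar J_*\le\Delta$. ∎

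## 4. Coercivity, smoothness and gradient domination

Fix $M\ge1$ and $\tau\in(0,1]$. Call $(\theta,\varepsilon)$ **good** if $0<\varepsilon\le1$, $\theta$ is informative at level $\sigma=\tau\varepsilon$, and
$$\Delta\le M\varepsilon .$$
Write $f\lesssim g$ for $f\le\operatorname{poly}(\kappa,M)\,g$. In this section $O(\cdot)$ has the same meaning. **These implied constants do not depend on $\varepsilon$ or $\tau$.**

**Lemma 3 (uniform coercivity).** At every good pair:

(a) The matrices $S-S_*$, $L-L_*$, $Z-Z_*$, $F-F_*$, $\Sigma-\Sigma_*$, $U-U_*$ and $H-I$ have norm $\lesssim\sqrt\Delta$.

(b) The norms of $\theta,X,X_{12}^{-1},G^{\pm1},H^{\pm1},Z^{\pm1}$ are $\lesssim1$, and $\ell(A_L)\lesssim1$.

(c) $\ell(\mathcal A)\lesssim1/\tau$.

*Proof.* We have $\Delta\le M$, so $\Delta\lesssim\sqrt\Delta$. By (10),
$$\operatorname{tr}(S-S_*)\le\Delta,\quad \|(F-F_*)Z^{1/2}\|^2\lesssim\Delta,\quad \|H^{\pm1}\|\le M+2,\quad \operatorname{tr}Z^{-1}\le M.$$
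Applying $(h-1)^2=h(h+h^{-1}-2)$ to the eigenvalues of $H$ gives $\|H-I\|\lesssim\sqrt\Delta$. The bound on $Z^{-1}$ gives $\|F-F_*\|\lesssim\sqrt\Delta$.

The trace of the second equation in (12) gives
$$\|\delta\|^2\lesssim\|A_L\|\operatorname{tr}(S-S_*)\lesssim(1+\|\delta\|)\Delta .$$
So $\|\delta\|\lesssim1$, and then $\|\delta\|\lesssim\sqrt\Delta$.

Subtracting the starred version of (8) from (8) shows that
$$(A+BF_*)(Z-Z_*)+A(S-S_*)+B(F-F_*)Z$$
has zero symmetric part. Lemma 1(a) yields $\|Z-Z_*\|\lesssim\Delta+\sqrt\Delta\,\|Z\|^{1/2}$. So $\|Z\|\lesssim1$, and then $\|Z-Z_*\|\lesssim\sqrt\Delta$. The bounds for $\Sigma=S+Z$ and $U=FZ$ follow. This proves (a).

The identity $GHG^\top=Z$ bounds $G^{\pm1}$, and hence $X_{12}=GH$ and its inverse. By (7),
$$\|N\|\lesssim\sqrt\Delta+\sigma\lesssim\sqrt\varepsilon .$$
Now (9) bounds $\theta$. Lemma 1(d), with (6) and (11), bounds $\ell(A_L)$. This proves (b).

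For (c) we use two estimates. First, by (11),
$$\mathcal A+\mathcal E\begin{bmatrix}\bar\Gamma&0\\0&-\sigma^{-1/2}(A_K+I)\end{bmatrix}=\begin{bmatrix}A_0&BC_K\\0&-I\end{bmatrix}.$$
Lemma 1(c,d), applied to (1), gives $\ell(\mathcal A)\lesssim1/\sigma=1/(\tau\varepsilon)$.

Second, the first matrix in (5) is within $O(\sqrt\varepsilon)$ of
$$\begin{bmatrix}A-L_*\bar C&0\\L_*\bar C&A+BF_*\end{bmatrix},$$
which has $\ell\lesssim1$ by Lemma 1(c). The map $(x,\xi)\mapsto(e,z)$ and its inverse have norm $\lesssim1$. By Lemma 1(b), there is a threshold $\bar\varepsilon=1/\operatorname{poly}(\kappa,M)$ such that $\ell(\mathcal A)\lesssim1$ whenever $\varepsilon\le\bar\varepsilon$. For $\varepsilon>\bar\varepsilon$, the first estimate gives (c). ∎

Thus memory noise protects stability far from the optimum, and closeness to the optimum protects it once the noise has decayed.

**Lemma 4 (uniform smoothness).** There is $c_2=\operatorname{poly}(\kappa,M,1/\tau)\ge1$ such that the following holds around every good pair, on the complex ball
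$$\|\theta'-\theta\|+|\varepsilon'-\varepsilon|\le1/c_2.$$
The function $\varphi$ extends holomorphically to the ball, and it and its first two derivatives are bounded by $c_2$. At real points with $\varepsilon'>0$, the parameter $\theta'$ is informative at level $\tau\varepsilon'$, and $\ell(\mathcal A),\|X\|,\|H^{-1}\|,\|X_{12}^{-1}\|\le c_2$.

*Proof.* Allow complex parameters in (1), keeping ordinary transposes. At the centre, the operator $X\mapsto\mathcal AX+X\mathcal A^\top$ on complex symmetric matrices has an inverse of norm at most $2\ell(\mathcal A)\lesssim1/\tau$. This operator and $\mathcal E\mathcal E^\top$ are polynomials of degree at most two in $(\theta'-\theta,\varepsilon'-\varepsilon)$, with coefficients $\lesssim1$.

By the Neumann series, $X$ is holomorphic and $\operatorname{poly}(\kappa,M,1/\tau)$-Lipschitz on a ball of inverse polynomial radius. Shrink this ball by a polynomial factor so that $\|H^{-1}\|$ and $\|X_{12}^{-1}\|$ at most double, and so that Lemma 1(b) applies at real points.

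The function $\varphi$ is a polynomial in $\theta',\varepsilon',X,H^{-1}$ and $X_{12}^{-1}$. It is therefore holomorphic and polynomially bounded on the ball. Cauchy's estimates bound its derivatives on the ball of half the radius. ∎

The next lemma is the main step. Put $\nu=1+\operatorname{tr}Z_*^{-1}$. It is essential that $\nu$ does not depend on $M$.

**Lemma 5 (gradient domination).** There is $c_1=\operatorname{poly}(\kappa,M)\ge1$ such that, if $\tau\le1/c_1$, every good pair satisfies
$$c_1^2\,\|\nabla_\theta\varphi\|^2\ \ge\ \Delta-2\nu\varepsilon .$$

*Proof.* Keep $\varepsilon$ and $\sigma$ fixed. We construct a curve through $\theta$ with speed $O(\sqrt\Delta)$ along which $\varphi$ decreases at rate at least $\Delta-\nu\varepsilon$.

*Step 1: the curve.* Let $T=SS_*^{-1}$. Define a symmetric matrix $S_1$ and a matrix $\Lambda$ by
$$\mathcal L(S_1)=T\delta\,\Xi^\top+\Xi\,\delta^\top T^\top,$$
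$$\Lambda=\tfrac12\big(G^{-1}(\Sigma_*-\Sigma-S_1)G^{-\top}+H-I\big)H^{-1}.$$
For small $|t|$ put
$$L_t=L-tT\delta,\quad G_t=G(I+t\Lambda),\quad \Sigma_t=\Sigma+t(\Sigma_*-\Sigma),\quad U_t=U+t(U_*-U).$$
Let $S_t$ solve (6) for $L_t$ and $G_t$. Equation (8) is affine in $(\Sigma,U)$, so it holds for all $t$. Reconstruction by (9) gives a smooth curve $\theta(t)$ of informative parameters with $\theta(0)=\theta$.

Dots denote derivatives at $t=0$. Differentiating (6) gives $\dot S=S_1+S_2$, where
$$\mathcal L(S_2)=-\sigma G(\Lambda+\Lambda^\top)G^\top.$$
By Lemmas 1(a) and 3, $\|S_1\|,\|\Lambda\|\lesssim\sqrt\Delta$ and $\|S_2\|\lesssim\sigma\sqrt\Delta$. So $\dot G,\dot L,\dot S,\dot\Sigma,\dot U$ all have norm $\lesssim\sqrt\Delta$. Formulas (7) and (9) involve only sums, products and the bounded inverses of $G$ and $Z$. Hence
$$\|\dot\theta\|\lesssim\sqrt\Delta.\tag{14}$$
Differentiating $H_t=G_t^{-1}(\Sigma_t-S_t)G_t^{-\top}$ and using the definition of $\Lambda$ gives
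$$\dot H=I-H-G^{-1}S_2G^{-\top}=I-H+O(\sigma).\tag{15}$$

*Step 2: a matrix inequality for $\dot S$.* We claim that
$$\dot S\preceq S_*-S+O(\sigma)I.\tag{16}$$
Direct expansion gives
$$\mathcal L(SS_*^{-1}S)=\mathcal L(S)T^\top+T\mathcal L(S)-T\mathcal L(S_*)T^\top.$$
By (4), $S_*\bar C^\top=-E_LD^\top-\delta\bar V$. Multiplying on the left by $T$ shows that
$$\Xi=T\delta\bar V-(I-T)E_LD^\top.$$
Let $\Pi=S-SS_*^{-1}S-S_1$ and $\Theta'=T\Theta+\Theta T^\top-\Theta$. Substituting (6), (12) and the last two identities yields
$$\begin{aligned}\mathcal L(\Pi)&=-(I-T)E_LE_L^\top(I-T)^\top+T\delta\bar V\delta^\top T^\top-T\delta\,\Xi^\top-\Xi\,\delta^\top T^\top+\Theta'\\
&=-\big((I-T)E_L-T\delta D\big)\big((I-T)E_L-T\delta D\big)^\top+\Theta'.\end{aligned}$$
Since $\|\Theta'\|\lesssim\sigma$ and $\ell(A_L)\lesssim1$, Lemma 1(a) gives $\Pi\succeq-O(\sigma)I$. Also
$$S-SS_*^{-1}S=S_*-S-(S-S_*)S_*^{-1}(S-S_*)\preceq S_*-S.$$
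Together with $\|S_2\|\lesssim\sigma$, this proves (16).

*Step 3: convexity.* Along the curve, $\varphi=\Psi(\Sigma_t,U_t,S_t,H_t)$, where
$$\begin{aligned}\Psi(\Sigma,U,S,H)={}&\operatorname{tr}(Q\Sigma)+\operatorname{tr}\big(RU(\Sigma-S)^{-1}U^\top\big)+\operatorname{tr}S\\&+\operatorname{tr}(H+H^{-1}-2I)+\varepsilon\operatorname{tr}\big((\Sigma-S)^{-1}\big).\end{aligned}$$
The map $(v,Z)\mapsto v^\top Z^{-1}v$ is jointly convex for $Z\succ0$. Hence $\Psi$ is convex on $\{\Sigma\succ S,\ H\succ0\}$.

At our point,
$$\nabla_S\Psi=F^\top RF+I+\varepsilon Z^{-2}\succeq0,\qquad \nabla_H\Psi=I-H^{-2},$$
and both have norm $\lesssim1$. By (15), (16) and convexity,
$$\begin{aligned}\langle\nabla_\theta\varphi,\dot\theta\rangle&\le\big\langle\nabla\Psi,\ (\Sigma_*-\Sigma,\,U_*-U,\,S_*-S,\,I-H)\big\rangle+O(\sigma)\\
&\le\Psi(\Sigma_*,U_*,S_*,I)-\Psi(\Sigma,U,S,H)+O(\sigma)\\
&=-\Delta+\varepsilon\operatorname{tr}Z_*^{-1}+O(\sigma).\end{aligned}$$

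Let $c_1$ bound the implied constants here and in (14). Since $c_1\sigma\le\varepsilon$, we get
$$c_1\sqrt\Delta\,\|\nabla_\theta\varphi\|\ge\Delta-\nu\varepsilon.$$
If $\Delta\ge\nu\varepsilon$, then $c_1^2\|\nabla_\theta\varphi\|^2\ge(\Delta-\nu\varepsilon)^2/\Delta\ge\Delta-2\nu\varepsilon$. Otherwise the claim is trivial. ∎

## 5. Proof of Theorem 1

We choose $M$, then $\tau$, then $\eta$, then $\gamma$.

**Initialization.** At $\theta_0$, raising $\sigma$ from $0$ to $\tau$ changes $X$ by at most $\kappa\tau$ in norm. For $\tau\le1/(2\kappa^2)$ we therefore have $\|X_{12}^{-1}\|\le2\kappa$ and $\|X\|\le\operatorname{poly}(\kappa)$. The relations
$$X_{12}H^{-1}X_{21}\preceq\Sigma,\qquad Z^{-1}=X_{21}^{-1}HX_{12}^{-1}$$
bound $H^{-1}$ and $Z^{-1}$ by $\operatorname{poly}(\kappa)$. So $\varphi(\theta_0,1)\le\operatorname{poly}(\kappa)$, uniformly in such $\tau$.

Fix $M=\operatorname{poly}(\kappa)$ exceeding both this bound and $4\nu+2$. Then $(\theta_0,1)$ is good. For a sufficiently large universal $d$, the hypotheses of the theorem imply
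$$\tau\le\min\Big\{\frac1{2\kappa^2},\frac1{c_1}\Big\},\qquad \eta\le\frac1{4c_2^2},\qquad \gamma\le\frac{\lambda}{2c_2},\quad\text{where }\lambda=\frac{\eta}{4c_1^2}.$$
They also imply $\|g_j-\nabla_\theta\varphi\|^2\le\varepsilon_j/c_1^2$, $M\le\kappa^d$ and $c_2\le\tau^{-d}$.

**Induction.** Suppose $(\theta_j,\varepsilon_j)$ is good. Write $\nabla$ for the exact gradient there and $\Delta_j$ for the gap.

We have $\|g_j\|\le2c_2$. So $\|\theta_{j+1}-\theta_j\|$ and $|\varepsilon_{j+1}-\varepsilon_j|$ are each at most $1/(2c_2)$, and the entire update stays in the ball of Lemma 4. By smoothness and Lemma 5,
$$\begin{aligned}\Delta(\theta_{j+1},\varepsilon_j)&\le\Delta_j-\eta\langle\nabla,g_j\rangle+\tfrac\eta2\|g_j\|^2\\
&=\Delta_j-\tfrac\eta2\|\nabla\|^2+\tfrac\eta2\|g_j-\nabla\|^2\\
&\le(1-2\lambda)\Delta_j+2\lambda(2\nu+1)\varepsilon_j\\
&\le(1-\lambda)M\varepsilon_j.\end{aligned}$$
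Changing $\varepsilon_j$ to $\varepsilon_{j+1}$ adds at most $c_2\gamma\varepsilon_j$. Since $\gamma(M+c_2)\le2\gamma c_2M\le\lambda M$,
$$\Delta(\theta_{j+1},\varepsilon_{j+1})\le(1-\gamma)M\varepsilon_j=M\varepsilon_{j+1}.$$
Thus every iterate is good. Lemma 4 gives $\ell(\mathcal A(\theta_j))\le c_2$, and Lemma 2 gives $J(K_j)-J_*\le M(1-\gamma)^j$.

**Convergence of the iterates.** From a good pair, an exact gradient step with step size $1/(4c_2^2)$ stays in the ball of Lemma 4. It lowers $\Delta$ by at least $\|\nabla\|^2/(8c_2^2)$. Since $\Delta\ge0$ at every informative parameter, $\|\nabla\|^2\le8c_2^2M\varepsilon_j$.

So $\sum_j\|g_j\|<\infty$, and $\theta_j$ converges. The limit is stabilizing by Lemma 1(b) and the uniform bound on $\ell$. Its controller has cost $J_*$ by continuity. ∎

## 6. Proof of Theorem 2

Take $\tau=\kappa^{-d}$, $\eta=\tau^d$ and $\gamma=\tau^{2d}$, so that $c_2=\operatorname{poly}(\kappa)$. At a good pair, it suffices to estimate each partial derivative of $\varphi$ to accuracy $\sqrt\varepsilon/\operatorname{poly}(\kappa)$.

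**Estimating values.** Consider a real point in the ball of Lemma 4. By (2), $\varphi+\chi_0$ is a function of the stationary means of four recorded quantities: the running cost, $\chi$, $\xi\xi^\top$ and $\chi\xi\xi^\top$. The matrices $H$ and $Y=X_{21}X_{12}$ have polynomially bounded inverses. So this function is $\operatorname{poly}(\kappa)$-Lipschitz within distance $1/\operatorname{poly}(\kappa)$ of the true means.

At time $t$ of an episode, $(x,\xi)$ is a centred Gaussian vector with covariance $X-e^{\mathcal At}Xe^{\mathcal A^\top t}$. The four means are polynomials of degree at most two in this covariance. By Lemma 1(e), their bias is at most $\operatorname{poly}(\kappa)e^{-t/c_2}$. The variances are at most $\operatorname{poly}(\kappa)$.

Apply the median-of-means estimator entrywise. For $\zeta,\omega'\in(0,\frac12)$, it estimates $\varphi+\chi_0$ to accuracy $\zeta$ with probability at least $1-\omega'$. It needs $\operatorname{poly}(\kappa)\zeta^{-2}\log(1/\omega')$ episodes of length $\operatorname{poly}(\kappa)\log(1/\zeta)$.

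**Estimating derivatives.** Let $v$ be a coordinate vector, and put $f(s)=\varphi(\theta+sv,\varepsilon)$, $r=1/c_2$ and $h=r/(4k)$. The polynomial interpolating $f$ at $0,\pm h,\dots,\pm kh$ has derivative at zero equal to
$$\frac1h\sum_{i=1}^k a_i\big(f(ih)-f(-ih)\big),\qquad a_i=\frac{(-1)^{i+1}(k!)^2}{i\,(k-i)!\,(k+i)!},\qquad |a_i|\le1.$$
The unknown constant $\chi_0$ cancels in this expression. By the interpolation remainder formula and Cauchy's estimate, the expression differs from $f'(0)$ by at most
$$h^{2k}(k!)^2\max_{|s|\le r/4}\frac{|f^{(2k+1)}(s)|}{(2k+1)!}\le(r/4)^{2k}\,c_2\,(2/r)^{2k+1}=2c_2^2\,4^{-k}.$$
Errors of size $\zeta$ in the values add at most $8k^2c_2\zeta$. So it suffices to take $k$ proportional to $\log(\kappa/\varepsilon)$ and $\zeta=\sqrt\varepsilon/(k^2\operatorname{poly}(\kappa))$.

**Total cost.** Stop at the first $j$ with $\kappa^d\varepsilon_j\le\rho$. There are $\operatorname{poly}(\kappa)\log(1/\rho)$ steps, each taken with $\varepsilon_j>\rho\kappa^{-d}$. Use fresh episodes for each value estimate, and let $\omega'$ be $\omega$ divided by the number of estimates. A union bound and the induction of Section 5 complete the proof. ∎

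## 7. Proof of Theorem 3

Here $P=S_*=\sqrt2-1$, so $J_*=P+P^3=6\sqrt2-8$. Write $K=(a,b,c)$, $k=bc$ and $\alpha=-a-k$.

The closed-loop characteristic polynomial is $\pi(s)=s^2+(1-a)s+\alpha$. Thus $K$ is stabilizing exactly when $a<1$ and $\alpha>0$. The transfer functions from the two noises to $x$ and to $u$ are $(s-a,\ k)/\pi$ and $(k,\ k(s+1))/\pi$. Using
$$\Big\|\frac{\beta_1s+\beta_0}{\pi(s)}\Big\|_{H_2}^2=\frac{\beta_1^2\alpha+\beta_0^2}{2\alpha(1-a)},$$
we obtain
$$J=\frac12+\frac{f}{2(1-a)},\qquad f=k+k^2+\frac{4k^2}{\alpha}.$$

**Part 1.** Because $J$ depends on $b$ and $c$ only through $bc$, the flow conserves $b^2-c^2$. With $r=-k/\alpha$, it satisfies
$$2(1-a)\dot a=-p,\qquad 2(1-a)\dot k=-(b^2+c^2)\,q,$$
where
$$p=4r^2+\frac f{1-a},\qquad q=1+2k-8r+4r^2.$$
Consider the open set
$$\mathcal U=\{\,0<a<\tfrac1{20},\quad -3a<k<-2a,\quad b^2-c^2>27\,\}.$$
It contains $(0.04,\,10,\,-0.01)$, and its members are stabilizing and minimal.

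When $0<a<\frac1{20}$ and $-3a\le k\le-2a$, we have $\frac32\le r\le2$ and $0<f=|k|(4r-1+|k|)<1.1$. Hence $9<p<18$, so $\dot a<-\frac92$. The flow points into $\mathcal U$ on both lateral faces:

- On $k=-2a$, we have $r=2$ and $q=1-4a>0$. So $\frac d{dt}(k+2a)<0$.
- On $k=-3a$, we have $r=\frac32$ and $q<-2$. So $2(1-a)\frac d{dt}(k+3a)>2\cdot27-3\cdot18=0$.

The variables $b$ and $c$ stay bounded, because $bc$ and $b^2-c^2$ do. Also $\alpha\ge a$. Thus the solution exists and stays in $\mathcal U$ until $a$ reaches $0$, which happens before time $1/90$.

At that time $k,c,\alpha$ and $f$ tend to zero, and $b$ converges. The limiting closed loop has a zero eigenvalue, and $J\downarrow\frac12$.

**Part 2.** Equation (6), for the loop with no dither and $\sigma=0$, reads
$$2(1+L)S=1+L^2,\qquad L=Gb.$$
An informative controller has $G\ne0$. It also has $b\neq0$, since otherwise $\xi=0$ in stationarity. Thus $L$ is continuous and never vanishes along a path of informative controllers.

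If $L<0$, the equation and $S\ge0$ force $-1<L<0$ and $S>\frac12$. Hence $J\ge\Sigma\ge S>\frac12$ along every such path that starts with $L<0$.

The set of informative controllers with $L<0$ is open. It is nonempty because the stabilizing controller $K=(\frac38,-\frac12,\frac74)$ has
$$X=\begin{bmatrix}9/4&1\\1&1\end{bmatrix},\qquad G=1,\qquad L=-\tfrac12 .\qquad ∎$$
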